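\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newcommand{\pp}{$\pi\pi$ }
\newcommand{\kk}{$K\overline{K}$ }
\newcommand{\sisi}{$\sigma\sigma$ }
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{Selection rule and counting formula for poles of multichannel amplitudes and origin of scalar mesons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Motion of $S$-matrix poles has been studied for any number $n$ of coupled two-body channels. Unitarity is shown to divide the $2^n$ sheets into $n+1$ classes which, however strong the couplings, can exchange poles only at the lowest threshold. Any two sheets of one class can be linked by a pole trajectory. For nonrelativistic Yamaguchi potentials of arbitrary rank the exact number of poles in each class has been found. Consequences for the origin of the $f_0(980)$ and $f_0(1400)$ poles have been derived.
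\end{abstract}

\vspace{0.2cm}

The nature of a scalar meson is often judged by following its poles while the interchannel couplings are turned off. Kami\'nski, Le\'sniak and Loiseau did this for the \pp, \kk and effective \sisi channels \cite{kll00,kll99}. They used the fact that a pole of one channel splits into $2^{n-1}$ poles on different sheets \cite{eden}. Their couplings are strong, so the poles travel hundreds of MeV and change sheets, and the final sheets had to be found numerically for each fit.

For two channels the Riemann surface and the trajectories on it are well understood in many models \cite{kato,pearce,zhang,nishibuchi}. For three channels the surface has been mapped onto a torus \cite{yamada}. Models with more channels are still compared by numerical interpolation \cite{nishibuchi}. The exact counting results known to us for general $n$ concern the bound states, the total number of poles on all sheets and the largest possible numbers of resonances and virtual states \cite{pupasov,ducru}. Conservation of the total number follows from the argument principle \cite{kamiya}.

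We show that the total splits into $n+1$ numbers which are separately conserved as long as no pole passes the lowest threshold. We also calculate these numbers, with such passages included, and show that the division of sheets cannot be refined. The impenetrability of the physical region is classical. Our argument applies the same positivity to remote parts of the surface. Its tools, a small absorption and a signature attached to a real pole, are borrowed from the limiting absorption principle and from Krein's stability theory (see \cite{kollar}).

\medskip

We consider $n\ge2$ channels with fixed thresholds $E_1<\dots<E_n$ and momenta normalized by $k_j^2=E-E_j$. In relativistic models $E$ denotes the squared invariant mass. The momenta form a Riemann surface $X$. Its local variable is $E$, except at the $j$-th threshold where it is $k_j$. A sheet $s=(s_1,\dots,s_n)$ is labeled by the signs $s_j$ of $\im k_j$.

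We give the physical sheet the {\em class} $c(s)=0$. For any other sheet, $c(s)$ is the number of equal signs with which $s$ begins. Thus class $n$ consists of the sheet $(-\dots-)$, and class $\ell$ with $1\le\ell<n$ has $2^{n-\ell}$ sheets. For three channels the unphysical classes are
\begin{equation}
\begin{array}{ll}
\mbox{class 1:}& (-++),\ (-+-),\ (+-+),\ (+--),\\
\mbox{class 2:}& (--+),\ (++-),\\
\mbox{class 3:}& (---).
\end{array}
\end{equation}
Each class $\ell\ge1$ contains exactly one sheet adjacent to the physical region, namely the one reached just above $E_\ell$.

The {\em walls} are the points of $X$ with real $E\ge E_1$ at which all the nonzero real momenta have the same sign. They form a closed set which includes the physical region, but the closed channels may be on either of their sheets. The {\em gates} are the $2^{n-1}$ points with $k_1=0$. A gate is labeled by $g=(s_2,\dots,s_n)$ and joins the sheets $(+,g)$ and $(-,g)$.

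Off the walls the class is locally constant. Indeed, such a point either lies inside a sheet, or has nonzero real momenta $k_1,\dots,k_m$ of mixed signs. In the second case all the neighbouring sheets have
\[
(s_1,\dots,s_m)=\pm(\mathrm{sgn}\,k_1,\dots,\mathrm{sgn}\,k_m).
\]
They have a common class, smaller than $m$, which we also assign to the point.

By poles we mean the zeroes of the Jost function $D(k_1,\dots,k_n)$, counted with multiplicity. We write $D$, up to a nonvanishing factor, as the determinant of a holomorphic $d\times d$ matrix $Q$. Unitarity will be used only in the form
\begin{equation}\label{unit}
k_1\,\im Q\ \ge\ 0\quad\mbox{on the walls},\qquad \im Q=\frac{Q-Q^\dagger}{2i}.
\end{equation}
Since $k_1$ changes sign at a gate, $Q$ is Hermitian there. We denote the number of its positive eigenvalues at the gate $g$ by $\nu(g)$.

Condition (\ref{unit}) holds in any model with $T=V+VGT$, where $V$ is a finite holomorphic matrix, real and symmetric for real $E$, and $G=\bigoplus_jG_j(k_j)$ is the matrix of loop integrals. Here $D=\det(1-VG)=\pm\det Q$ with
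\begin{equation}\label{bord}
Q=\begin{pmatrix}-V&1\\ 1&-G\end{pmatrix}.
\end{equation}
The block $G_j$ is real for imaginary $k_j$ of either sign and obeys $k_j\,\im G_j\le0$ for real $k_j$, which gives (\ref{unit}). This covers the relativistic separable potentials of \cite{kll00,kll99}, on-shell chiral unitary models and $K$-matrix models, away from the singularities of $V$ and $G$.

A pole can lie on a wall, as a \kk bound state does in the decoupled case. To give it a class we replace $Q$ by $Q+i\epsilon k_1$ with $\epsilon>0$. On the walls,
\begin{equation}\label{reg}
k_1\,\im(Q+i\epsilon k_1)\ \ge\ \epsilon k_1^2 ,
\end{equation}
so this matrix is invertible there, except possibly at the gates. A $q$-fold zero on a wall, not at a gate, therefore turns into $q$ zeroes off the walls. Their classes do not depend on small $\epsilon$, and we assign these classes to the original zero.

Let the interaction now depend continuously on a parameter $t$. A continuous pole trajectory will be called {\em regular} if it avoids the gates and is a simple zero whenever it lies on a wall. Collisions of poles off the walls are allowed.

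\begin{theorem}[selection rule]\label{rule}
Let $U\subset X$ be a bounded open set. Let $Q_t$, $0\le t\le1$, be a continuous family of matrices, holomorphic near the closure of $U$ and obeying (\ref{unit}). Assume that no pole lies on the boundary of $U$ for any $t$, and that none lies at a gate for $t=0$ and $t=1$. Let $N_\ell$ be the number of poles of class $\ell$ in $U$ and put
\begin{equation}\label{w}
w_\ell=\sum_{g\in U}\nu(g)\left[\delta_{\ell,\,c(+,g)}-\delta_{\ell,\,c(-,g)}\right].
\end{equation}
Then $N_\ell-w_\ell$ has the same value at $t=0$ and $t=1$, for every $\ell$. In particular, the class of a pole is constant along any regular trajectory.
\end{theorem}

\begin{proof}
Choose $\epsilon,\mu_0>0$ so that $Q_t+i\epsilon'k_1+\mu$ is invertible on the boundary of $U$ for all $t$, $0\le\epsilon'\le\epsilon$ and $|\mu|\le\mu_0$. The term $i\epsilon'k_1$ vanishes at the gates. By (\ref{reg}), raising $\epsilon'$ to $\epsilon$ changes neither $N_\ell$ nor $w_\ell$ at $t=0,1$ and $\mu=0$. We may thus work with $\widetilde Q=Q_t+i\epsilon k_1+\mu$.

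Call a pair $(t,\mu)$ good if $\widetilde Q$ is invertible at all the gates in $U$. For each $t$ only finitely many $\mu$ fail, so the good pairs are dense in the rectangle of parameters. As the rectangle is connected, it suffices to show that near any pair the quantity $N_\ell-w_\ell$ takes a single value on the good pairs.

Fix a pair. Surround the gates in $U$ and the other zeroes of $\det\widetilde Q$ by small disjoint discs with no zeroes on their boundaries. For nearby parameters all the zeroes stay in these discs, and by Rouch\'e's theorem each disc keeps its number of zeroes. A disc around a zero which is not a gate can be taken off the walls, so it contributes a constant to one class.

It remains to treat a disc $|k_1|\le r$ around a gate $g$. Its upper and lower halves lie on the sheets $(+,g)$ and $(-,g)$. Let them contain $n_+$ and $n_-$ zeroes. By (\ref{reg}) all the eigenvalues of $\widetilde Q$ lie in the open upper half-plane for $0<k_1\le r$, and in the open lower half-plane for $-r\le k_1<0$. Let $\theta(k_1)$ be the sum of their arguments, each taken in $(-\pi,\pi)$. On each of the two segments $\theta$ is a continuous branch of $\arg\det\widetilde Q$.

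For a good pair the eigenvalues tend to nonzero real numbers as $k_1\to0$, and $d-\nu(g)$ of these are negative. Hence $\theta(0^\pm)=\pm\pi[d-\nu(g)]$. If $\Delta$ is the increase of $\arg\det\widetilde Q$ along the upper semicircle from $r$ to $-r$, the argument principle gives
\begin{equation}
2\pi n_+=\Delta+\theta(r)-\theta(-r)-2\pi[d-\nu(g)].
\end{equation}
The quantity $\Delta+\theta(r)-\theta(-r)$ is defined and continuous for all nearby pairs, good or not. It is always a multiple of $2\pi$, so it is constant. Therefore $n_+-\nu(g)$ is constant. So is $n_-+\nu(g)$, because $n_++n_-$ is fixed. These two numbers are the contributions of the disc to $N_\ell-w_\ell$, which proves the first statement.

Along a regular trajectory the class is locally constant while the pole is off the walls. When it is on a wall, take for $U$ a small disc containing no gate and no other zero. For nearby $t$ the disc contains only this pole and $w_\ell=0$. The first statement then shows that the class is again locally constant.
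\end{proof}

Away from the gates the proof needs only a regularized Jost function which does not vanish on the walls. The rule for trajectories therefore holds also for bounded real symmetric local potentials vanishing beyond a radius $R$. Take a common reduced mass, let $\phi$ and $\phi'$ be the regular matrix solution and its derivative at $R$, and let $k=\mathrm{diag}(k_j)$. The regularized function is $\det[\phi'-i(k+\epsilon k_1)\phi]$. On a wall $\phi^T\phi'$ is real and symmetric, so a null vector $v$ would satisfy
\[
\sum_j(\re k_j+\epsilon k_1)\,|(\phi v)_j|^2=0.
\]
For $k_1\ne0$ this gives $\phi v=0$, then $\phi'v=0$, and hence $v=0$.

\medskip

We now turn to the decoupled case of (\ref{bord}), in which $Q=\bigoplus_jQ_j(k_j)$, and take $V$ independent of energy. Consider a simple zero of $\det Q_j$ whose energy is neither a threshold nor that of a zero in another channel. It has $2^{n-1}$ copies on $X$, which differ by the signs of the other momenta. Poles at complex conjugate energies on one sheet will be counted as a pair.

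\begin{corollary}
Along regular trajectories, and at any strength of the couplings:

a) A resonance of any channel gives $2^{n-\ell-1}$ pairs in class $\ell$ for $1\le\ell<n$, and one pair in class $n$. The splitting is thus resolved as
\begin{equation}\label{split}
2^{n-1}=2^{n-2}+\dots+2+1+1 .
\end{equation}

b) A bound state of channel $j$ lying above $E_1$ gives only poles of classes $1,\dots,j-1$.
\end{corollary}

\begin{proof}
By Theorem \ref{rule} it is enough to find the classes of the copies. A resonance has one pair on each sheet with $s_j=-$. For $1\le\ell<n$, class $\ell$ is invariant under $s\to-s$, so half of its sheets have $s_j=-$. The sheet $(-\dots-)$ carries one more pair. This gives a).

Next take a bound or virtual state with $E_m<E<E_{m+1}$, where $1\le m<j$. The copies in which $k_1,\dots,k_m$ have mixed signs belong to classes $1,\dots,m-1$. The others lie on walls. Let $v$ be the real null vector of $Q_j$ and let $Q_j'=dQ_j/dE$. Since the zero is simple, $v^TQ_j'v\neq0$, and we call its sign $\eta$. The regularization shifts the zero by
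\begin{equation}
\delta E=-i\epsilon k_1\,\frac{v^Tv}{v^TQ_j'v}+O(\epsilon^2).
\end{equation}
For the open channels $\delta k_i\simeq\delta E/2k_i$ and $k_i/k_1>0$. A copy on a wall thus moves to the sheet with
\begin{equation}\label{eta}
s_1=\dots=s_m=-\eta ,
\end{equation}
while the signs in the closed channels are unchanged. For a bound state $G_j'\le0$, as for any resolvent below its threshold on the physical sheet, so $\eta=+$. Since $s_j=+$, the class of such a copy lies between $m$ and $j-1$.
\end{proof}

For a virtual state both signs of $\eta$ occur. Eq.~(\ref{eta}) then decides between the two outcomes found numerically for two channels in \cite{nishibuchi}. The result of these rules for three channels is given in Table \ref{tab}.

\begin{table}[h!]
\centering
\caption{Numbers of pole pairs which a decoupled state produces in each class along regular trajectories. Bound and virtual states are assumed to lie above the \pp threshold.}
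\vspace{0.3cm}
\begin{tabular}{|l|c|c|c|}
\hline
decoupled state & class 1 & class 2 & class 3\\
\hline
resonance in any channel & 2 & 1 & 1\\
\hline
\kk bound, or virtual with $\eta=-$ & 2 & 0 & 0\\
\kk virtual with $\eta=+$ & 0 & 1 & 1\\
\hline
\sisi bound, or virtual with $\eta=-$ & 1 & 1 & 0\\
\sisi virtual with $\eta=+$ & 1 & 0 & 1\\
\hline
\end{tabular}
\label{tab}
\end{table}

\medskip

To count all the poles, including those which have passed through gates, we take nonrelativistic $S$-wave potentials with Yamaguchi form factors $1/(p^2+\beta_{ja}^2)$ \cite{yamaguchi}. The numbers $\beta_{ja}>0$ are distinct within each channel. After rescaling $r$, the free Hamiltonian of channel $j$ is $-d^2/dr^2+E_j$. The potential $V$ is an arbitrary real symmetric operator on $W=\bigoplus_jW_j$, where $W_j$ is spanned by the functions $e^{-\beta_{ja}r}$. We put $N=\dim W$. The problem reduces to a finite matrix, much as in the $J$-matrix method \cite{heller}.

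Consider one channel and drop its index. In a real orthonormal basis of $W_j$ let $A$ be the matrix of $d/dr$, and define $b$ by $f(0)=b^Tf$. Integration by parts gives $A+A^T=-bb^T$. It also shows that for $\im k>0$ the projection of $e^{ikr}$ on $W_j$ is $-(A^T+ik)^{-1}b$. For $f\in W_j$, the decaying solution of $u''+k^2u=f$ with $u(0)=0$ is
\[
u=y-(b^Ty)\,e^{ikr},\qquad y=(A^2+k^2)^{-1}f.
\]
Its projection is
\[
Gf=(A^T+ik)^{-1}(A^T+ik+bb^T)\,y=-(A^T+ik)^{-1}(A+ik)^{-1}f .
\]
Hence $G^{-1}=k^2-AA^T+ikbb^T$ and $\det G=\pm\prod_a(\beta_a-ik)^{-2}$. Collecting the channels and taking $Q=G^{-1}-V$, we obtain
\begin{equation}\label{level}
D=\frac{\pm\det Q}{\prod_{j,a}(\beta_{ja}-ik_j)^2},\qquad
Q=E-H+i\sum_{j=1}^n k_j\,b_jb_j^T .
\end{equation}
Here $H=V+\bigoplus_j(E_j+A_jA_j^T)$ is an arbitrary real symmetric $N\times N$ matrix. The matrix $Q$ is holomorphic on all of $X$ and obeys (\ref{unit}). We count all the zeroes of $\det Q$, even if one is accidentally cancelled by the denominator. With arbitrary real vectors $b_j$, the same $Q$ describes the $N$-level $S$-wave $R$-matrix and Flatt\'e models, to which the next theorem applies as well.

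\begin{theorem}[counting formula]\label{count}
Let $Q$ be given by (\ref{level}) and be invertible at the gates. On the whole surface the numbers of poles are
\begin{equation}
N_0=\nu(+\dots+),\qquad N_n=2N-\nu(-\dots-),
\end{equation}
and, for $1\le\ell<n$,
\begin{equation}\label{main}
N_\ell=2^{n-\ell}N+\sum_\tau\left[\nu(+^{\ell-1},-,\tau)-\nu(-^{\ell-1},+,\tau)\right].
\end{equation}
Here $\pm^{\ell-1}$ is a string of $\ell-1$ equal signs and $\tau$ runs over all strings of $n-\ell-1$ signs.
\end{theorem}

\begin{proof}
Fix $h>E_1+1/4$ and put $Q_t=(1-t)Q+t\,(E-h+ik_1)$. Every $Q_t$ obeys (\ref{unit}). Also $Q_t=E\,[1+O(|E|^{-1/2})]$ uniformly in $t$. Theorem \ref{rule} therefore applies to a large set $U=\{|E|<E_{\max}\}$ containing all the poles and gates.

At $t=1$ all $\nu(g)$ vanish, and the determinant has $N$-fold zeroes at
\[
k_1=-i/2\pm\sqrt{h-E_1-1/4}.
\]
The corresponding energies are not real. Each sheet with $s_1=-$ then carries $2N$ poles and the other sheets carry none. The number of sheets with $s_1=-$ is zero in class 0, one in class $n$, and $2^{n-\ell-1}$ in class $\ell$ for $1\le\ell<n$. This fixes the constants $N_\ell-w_\ell$. For $1\le\ell<n$ the sheets of class $\ell$ are $(+^\ell,-,\tau)$ and $(-^\ell,+,\tau)$, so (\ref{w}) is the sum in (\ref{main}). Likewise $w_0=\nu(+\dots+)$ and $w_n=-\nu(-\dots-)$.
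\end{proof}

The integers $\nu(g)$ are easy to obtain. On the physical sheet below $E_1$ the matrix $Q$ increases with $E$ from $-\infty$. Thus $\nu(+\dots+)$ is the number $B$ of bound states, as in \cite{pupasov}. At a gate $k_j=is_j\kappa_j$ with $\kappa_j=\sqrt{E_j-E_1}$, and changing one $s_j$ from $+$ to $-$ adds $2\kappa_jb_jb_j^T$ to $Q$. This raises $\nu$ by 0 or 1, and by 1 exactly when $\det Q$ changes sign. The denominator in (\ref{level}) is positive at the gates, provided no $\beta_{ja}$ equals $\kappa_j$.

Consequently, {\em $N$, $B$ and the signs of the Jost function at the lowest threshold determine the number of poles in every class.} Comparing both terms of (\ref{main}) with $\nu(+^{\ell},\tau)$ we also get bounds valid for all couplings and ranks:
\begin{equation}
-(\ell-1)\,2^{n-\ell-1}\ \le\ N_\ell-2^{n-\ell}N\ \le\ 2^{n-\ell-1},\qquad 1\le\ell<n .
\end{equation}
For two channels Theorem \ref{count} gives a sum rule which does not involve $N$,
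\begin{equation}
N_{(-+)}+N_{(+-)}-N_{(--)}=B+2a .
\end{equation}
Here $a=1$ if $S_{22}(E_1)=D(0,-i\kappa_2)/D(0,i\kappa_2)$ is negative, and $a=0$ if it is positive.

For three channels let $a_2$, $a_3$ and $a_{23}$ be the excesses of $\nu(-+)$, $\nu(+-)$ and $\nu(--)$ over $B$. Then
\begin{equation}
\begin{split}
N_1&=4N+a_2-a_3+a_{23},\\
N_2&=2N-a_2+a_3,\\
N_3&=2N-B-a_{23},
\end{split}
\end{equation}
with $a_2,a_3\in\{0,1\}$ and $\max(a_2,a_3)\le a_{23}\le\min(a_2,a_3)+1$. With four form factors, as in \cite{kll99}, and with $B=0$, the 32 poles can be distributed in only five ways:
\begin{equation}\label{five}
(N_1,N_2,N_3)=(16,8,8),\ (18,7,7),\ (16,9,7),\ (18,8,6),\ (17,8,7).
\end{equation}

All five occur. Let $C$ have the columns $\sqrt{2\kappa_2}\,b_2$ and $\sqrt{2\kappa_3}\,b_3$. For $B=0$ the matrix $Q$ at the gate $(++)$ is an arbitrary negative definite matrix, so $P=-C^TQ^{-1}C$ is an arbitrary positive definite $2\times2$ matrix. The integers $a_2$, $a_3$ and $a_{23}$ count the eigenvalues above 1 of the corresponding principal submatrices of $P$. The first four entries of (\ref{five}) come from
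\[
P=\mathrm{diag}(\tfrac12,\tfrac12),\quad \mathrm{diag}(2,\tfrac12),\quad \mathrm{diag}(\tfrac12,2),\quad \mathrm{diag}(2,2).
\]
The last comes from diagonal elements $\frac34$ and off-diagonal elements $\frac12$. In particular, poles do change class at the gates.

\medskip

One may ask whether unitarity forbids any further changes of sheet. It does not, even with one form factor per channel.

\begin{theorem}[converse]\label{conv}
Let a continuous path on $X$ lie in a class $\ell\ge1$ and avoid the walls and the real energies below $E_1$. Then it is a pole trajectory of a continuous family of Yamaguchi potentials with one form factor per channel. Any two sheets of the same class are joined by such a path.
\end{theorem}

\begin{proof}
At a point of the path put $x_0=\im E$ and $x_j=\re k_j$. Both signs occur among these numbers. If $\im E\ne0$, this follows from $2x_j\,\im k_j=x_0$, since some $\im k_j$ is negative. If $E$ is real, it holds because the point is not on a wall.

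The function $\sum_{j=0}^nx_je^{-\lambda x_j}$ therefore decreases strictly from $+\infty$ to $-\infty$ as $\lambda$ increases. Its unique root $\lambda$ varies continuously along the path. Choose $\beta_j=\frac n2\,e^{\lambda(x_0-x_j)}$, so that
\begin{equation}\label{bal}
n\,\im E+2\sum_{j=1}^n\beta_j\,\re k_j=0 .
\end{equation}

With one form factor per channel, $Q=Z-H$ where $Z=\mathrm{diag}(E+2i\beta_jk_j)$. Take $v=(1,i,1,\dots,1)^T$. We want $Hv=Zv$, which prescribes $H$ on the two orthogonal real vectors $\re v$ and $\im v$. The only condition for a real symmetric solution is
\[
(\re v)^T\im(Zv)-(\im v)^T\re(Zv)=\im(v^\dagger Zv)=0,
\]
and this is (\ref{bal}). We set to zero the block of $H$ orthogonal to both vectors. Then $H$, and hence $V$, is continuous along the path, and $Qv=0$.

Finally, for $\ell<n$ and each $m=\ell+1,\dots,n$, a sheet of class $\ell$ can be left through the real axis just above $E_m$ without meeting a wall. This reverses $s_1,\dots,s_m$. These $n-\ell$ independent reversals generate all $2^{n-\ell}$ sheets of the class.
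\end{proof}

\medskip

We can now return to the scalar mesons. The $f_0(500)$ and $f_0(980)$ poles of \cite{kll00} lie on sheet $(-++)$ and belong to class 1. By Table \ref{tab} this class can be reached from a resonance, from a \kk bound state or from a \sisi bound state. All three origins of $f_0(980)$ were indeed met in \cite{kll99}, in the solutions A, E and B respectively.

The restriction concerns the companion poles. A \kk bound state above the \pp threshold never produces a pole on sheet $(--+)$ or $(---)$ along a regular trajectory. In the solution E it goes to $(-++)$ and $(-+-)$, in agreement with the second row of the table. This gives a topological counterpart of Morgan's pole counting \cite{morgan}, which needs neither weak coupling nor closeness to the threshold. A molecular $f_0(980)$ may still be accompanied by a pole on sheet $(--+)$, as in the two-channel model of \cite{locher}. Such a pole must then have a different ancestor, or a trajectory which is not regular.

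The two $f_0(1400)$ poles of \cite{kll00} lie on sheets $(--+)$ and $(---)$, in classes 2 and 3. No regular trajectory leads from one to the other. By (\ref{split}), a decoupled resonance supplies exactly one pair to each of these classes, as the \pp resonance does in three of the solutions. A single \sisi bound or virtual state from Table \ref{tab} cannot supply both.

This explains why two \sisi states are involved in the solution B. There the bound state at 1284 MeV goes to $(-++)$ and $(--+)$, and the virtual state at 1236 MeV goes to $(-+-)$ and $(---)$ \cite{kll99}. These are the patterns in the last two rows of the table.

The rule can also be compared with the six-channel interpolations for the $\Xi$ resonances in \cite{nishibuchi}. The changes of sheet described there,
\[
\begin{array}{c}
(++-+++)\to(--+--+),\\
(---+++)\to(+++-++),\\
(+++--+)\to(---+-+),
\end{array}
\]
conserve the classes 2, 3 and 3 respectively. Those authors found that their interpolation does not link the pole on $(---+++)$ with the one on $(----++)$. By Theorem \ref{rule}, no other interpolation with the same thresholds can link them by a regular trajectory.

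No new fit has been made here, and the fitted masses and widths are not affected. Theorem \ref{rule} applies to relativistic models in any region where $Q$ is holomorphic, while the absolute numbers of Theorem \ref{count} have been derived for the matrices (\ref{level}). Three-body cuts, and left-hand cuts which overlap the walls, are outside our assumptions.

\end{document}
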